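\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmnonum}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{sublemma}[thm]{Sublemma}
\newtheorem{propn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\fpb}{\overline{\mathbb{F}}_p}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\wt}{\widetilde}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\der}{\mathrm{der}}

\begin{document}

\title{Existence of supercuspidal mod-$p$ representations of metaplectic groups}
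\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a finite extension of $\bbQ_p$, and $\bG$ a connected reductive $F$-group with simply connected derived group. For $p$ odd, we prove that every twofold cover of $\bG(F)$ has an irreducible admissible genuine supercuspidal representation over $\fpb$. In relative rank one we prove the same for covers of any degree prime to $p$. The proof extends a cancellation found by Kozio\l--Peskin for the long root of $\wt{\mathrm{Sp}}_{2r}(F)$ to the affine roots of an arbitrary nonsplit cover. It is uniform in the type of $\bG$, and does not require a classification of the irreducible representations of the cover.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
Let $F$ be a finite extension of $\bbQ_p$. Work of Barthel--Livn\'e \cite{BL}, Herzig \cite{Her} and Abe--Henniart--Herzig--Vign\'eras \cite{AHHV} describes each irreducible admissible $\fpb$-representation of a reductive group over $F$ by means of a supercuspidal representation of a Levi subgroup. This description does not produce any supercuspidal representations, and whether they exist was posed as Question 3 of \cite{Q}. Breuil \cite{Br} and Pa\v{s}k\={u}nas \cite{Pa04} had constructed them for $\mathrm{GL}_2$. Herzig--Kozio\l--Vign\'eras \cite{HKV} then answered the question for all connected reductive groups over $F$.

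For covering groups, less is known. Peskin \cite{Pe} and Kozio\l--Peskin \cite{KP} classified the irreducible admissible genuine representations of the metaplectic group $\wt{\mathrm{Sp}}_{2r}(F)$ up to supercuspidals, but \cite{KP} does not consider whether these building blocks exist. Witthaus \cite{Wi} determined them for the metaplectic cover of $\mathrm{GL}_2(\bbQ_p)$. We know of no general existence theorem in higher rank. The proof in \cite{HKV} does not carry over as it stands: it recognizes supercuspidal representations through the classification of \cite{AHHV}, selects Hecke modules case by case, and uses Galois representations for the groups $\mathrm{PGL}_m(D)$.

\subsection{Main results}
Let $G$ be the group of $F$-points of a connected reductive group $\bG$. A \emph{cover of degree $n$} is a topological central extension
$$1\longrightarrow\mu\longrightarrow\tG\longrightarrow G\longrightarrow 1$$
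with $\mu$ cyclic of order $n$ prime to $p$. We fix an injective character $\varepsilon:\mu\to\fpb^\times$, and call a representation \emph{genuine} if $\mu$ acts through $\varepsilon$. An irreducible admissible representation is \emph{supercuspidal} if it is not a subquotient of a representation parabolically induced from an irreducible admissible representation of a proper Levi subgroup.

\begin{thmnonum}[Theorem \ref{main}]
Suppose that $\bG^{\der}$ is simply connected. Suppose that the class of $\tG$ has order at most $2$ on each almost simple factor of $\bG^{\der}$ of $F$-rank at least $2$. Then $\tG$ has an irreducible admissible genuine supercuspidal representation over $\fpb$.
\end{thmnonum}

The second hypothesis holds for every twofold cover, and for every cover of a group of semisimple $F$-rank one. The theorem therefore applies to $\wt{\mathrm{Sp}}_{2r}(F)$ and all its Levi subgroups. It also applies to the twofold covers of $\mathrm{GL}_m(D)$, $\mathrm{GSp}_{2r}(F)$, unitary groups, spin groups, and simply connected exceptional groups.

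The proof has two ingredients. To state them, let $\bG$ be absolutely almost simple, simply connected and isotropic, and suppose that $\tG$ is not split. A \emph{Hecke eigenvector} is a vector which spans a one-dimensional module over the pro-$p$ Iwahori--Hecke algebra of $\tG$. The first ingredient holds in every degree.

\begin{thmnonum}[Theorem \ref{criterion}]
An irreducible admissible genuine representation of $\tG$ which contains a Hecke eigenvector is supercuspidal.
\end{thmnonum}

For $G$ itself this is false, as the trivial and Steinberg representations show. The second ingredient supplies many eigenvectors.

\begin{thmnonum}[Proposition \ref{eigen}]
Suppose that $\tG$ splits over a torsion-free cocompact lattice $\Gamma$. Let $(\Gamma_i)$ be a decreasing chain of normal subgroups of finite index with trivial intersection. For large $i$, the genuine Hecke eigenvectors in $C^\infty(\Gamma_i\backslash\tG,\fpb)$ span a space of dimension at least a positive constant times $[\Gamma:\Gamma_i]$.
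\end{thmnonum}

We do not settle the existence problem for all covers. Classes of order at least $3$ on groups of rank at least $2$ remain open (Remark \ref{limits}), and we do not treat groups whose derived group is not simply connected.

\subsection{Techniques}
The key idea comes from \cite{KP}. There, the group generated by the lifts of the two long root subgroups contains $\mu$, and so cannot act trivially on a genuine representation. The sum over a root subgroup which obstructs the change of weight in the reductive case cancels for the long root, and this root never gives rise to a Steinberg factor (\cite{KP}, Corollary 2.7, Proposition 3.3, Remark 4.6).

We look for the same cancellation among the \emph{affine} simple roots. For any nonsplit cover and any genuine character of an Iwahori subgroup, at least one of the corresponding root sums vanishes mod $p$ (Proposition \ref{cancel}). Kozio\l--Peskin use their cancellation to show that certain representations do not occur. We use it to force supercuspidal representations to occur: the cover still has a square-integrable analogue of the Steinberg representation, but its reduction mod $p$ can no longer come from parabolic induction.

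The global outline follows \cite{HKV}. One places a square-integrable Hecke module in the functions on a compact quotient, reduces mod $p$, and takes an irreducible quotient. We use L\"uck's approximation theorem in place of a limit multiplicity formula. The square-integrable vector is modelled on that of Borel \cite{Bo}, and \S\ref{hecke} adapts arguments of Howlett--Lehrer \cite{HL} and Morris \cite{Mo}; for Hecke algebras of covers of split groups see \cite{Sa}, \cite{GGK}. In \S\ref{sec:crit} we use two devices from the reductive case: the analysis of Bruhat strata in \cite{Vi08}, and the generation of a representation under a minimal parabolic subgroup in \cite{Pa07}. Supersingular characters of Hecke algebras of reductive groups are classified in \cite{Vi17}.

\section{Notation and Preliminary Results}

Fix embeddings of $\overline{\bbQ}$ into $\bbC$ and $\overline{\bbQ}_p$. They identify the complex characters and the $\fpb$-characters of any finite group of order prime to $p$. Let $q$ be the order of the residue field of $F$. Until Theorem \ref{main}, the group $\bG$ is absolutely almost simple, simply connected and isotropic. In particular $G$ is perfect.

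\subsection{The building}
Our reference is \cite{Ti}. Fix a maximal split torus $A$, with centralizer $Z$ and normalizer $\cN$, and a minimal parabolic subgroup $B=ZU$. Let $\mathscr A$ be the apartment of $A$, and $C_0$ an alcove in it. Let $Z_0$ be the maximal compact subgroup of $Z$. The group $W=\cN/Z_0$ is an irreducible affine Coxeter group, generated by the set $S$ of reflections in the walls of $C_0$. It permutes the alcoves of $\mathscr A$ simply transitively. Each panel (facet of codimension one) has a type $s\in S$.

We write $I_C$ for the pro-$p$ Iwahori subgroup of an alcove $C$, and put $I=I_{C_0}$ and $Z_1=Z\cap I$. Let $K_0$ be the Iwahori subgroup of $C_0$. Let $K_s$ and $K_x$ be the parahoric subgroups of the panel of $C_0$ of type $s$ and of a vertex $x$, and let $K_s^+$ and $K_x^+$ be their pro-$p$ radicals.

An \emph{affine root} is a half-apartment $a$ bounded by a wall $\partial a$, and $-a$ is the opposite half. Let $U_a$ be the fixer of $a$ in the corresponding root subgroup of $G$, and $U_{a+}\subset U_a$ the subgroup of elements fixing a larger half-apartment. Given a panel in $\partial a$, the finite $p$-group $U_a/U_{a+}$ acts simply transitively on the alcoves of the building which contain that panel and do not lie in $a$. For $s\in S$, let $a_s\supset C_0$ be the affine root bounded by the wall of $s$, and put $q_s=|U_{a_s}/U_{a_s+}|$.

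\subsection{Covering groups}
Let $\tG$ be a cover of degree $n$, and write $\wt H$ for the preimage of a subgroup $H\subset G$. Deligne \cite{De} constructs a central extension of $G$ by the group $\mu(F)$ of roots of unity in $F$, and Prasad \cite{Pr} proves that it is universal. Hence $H^2(G,\mu)=\operatorname{Hom}(\mu(F),\mu)$.

\begin{lemma}\label{lattice}
Suppose that $\bG$ has $F$-rank one, or that the class of $\tG$ has order $2$. Then $\tG$ splits over a torsion-free cocompact lattice in $G$.
\end{lemma}

\begin{proof}
By \cite{BH}, there are a totally real field $k$, a place $v$ with $k_v\cong F$, and a $k$-form $\mathcal G$ of $\bG$ which is compact at every real place. Let $K^v$ be a small compact open subgroup of the finite adelic points away from $v$. The elements of $\mathcal G(k)$ lying in $K^v$ form a torsion-free cocompact lattice $\Gamma\subset G$. In rank one, $\Gamma$ acts freely on a tree. It is then a free group, and the cover splits over it.

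A class of order $2$ is a pushout of the unique nontrivial twofold cover, so we may assume $\mu=\{\pm1\}$. The twofold covers obtained from Deligne's local extensions combine to a cover of the adelic group which splits over $\mathcal G(k)$ (\cite{De}; \cite{BD}, \S10). Its component at $v$ is $\tG$. It splits over the real points, which are connected and simply connected, and over $K^v$ if $K^v$ is small enough. Dividing the splitting over $\mathcal G(k)$ by these splittings gives a homomorphism $\Gamma\to\tG$ lifting the inclusion.
\end{proof}

\subsection{Splittings and distinguished elements}
Since $p\nmid n$, every closed pro-$p$ subgroup of $G$ has a unique continuous lift to $\tG$. The same holds for unipotent subgroups, which are increasing unions of pro-$p$ groups. These lifts are compatible with inclusion and conjugation, and we identify such subgroups with their lifts. Put
$$\Omega=\wt Z_0/Z_1=\wt K_0/I,\qquad W(1)=\wt{\cN}/Z_1.$$
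The group $\Omega$ is finite of order prime to $p$, and $W(1)/\Omega=W$. Thus $W$ acts on the characters of $\Omega$.

For an affine root $a$, let $G_a\subset\tG$ be the group generated by $U_a$ and $U_{-a}$. Choose $n_a\in G_a\cap\wt\cN$ lifting the reflection in $\partial a$. For $u\in U_a\smallsetminus U_{a+}$, the Bruhat decomposition in rank one gives
$$n_a^{-1}un_a=u'\,n_a\,z(u)\,u'',\qquad u',u''\in U_a,\quad z(u)\in\wt Z_0\cap G_a.$$
The map $u\mapsto u'$ permutes the nontrivial cosets of $U_{a+}$, and the image of $z(u)$ in $\Omega$ depends only on the coset of $u$. Define the \emph{root sum}
$$c_a=\sum_{1\ne u\in U_a/U_{a+}}z(u)\ \in\ \bbZ[\Omega].$$
Let $\chi$ be a character of $\Omega$. Changing $n_a$ multiplies $\chi(c_a)$ by a root of unity. Up to this ambiguity, $\chi(c_{wa})=\chi(wc_aw^{-1})$ for $w\in W(1)$. When $a=a_s$ we write $n_s$, $c_s$, $G_s$.

\subsection{Representations}
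Representations are smooth, with coefficients in $\fpb$ unless otherwise stated. For a parabolic subgroup $P=MN$ and a representation $\sigma$ of $\wt M$, we realize $\Ind_{\wt P}^{\tG}(\sigma)$ as the space of locally constant maps $f:\tG\to\sigma$ with $f(gh)=\sigma(h)^{-1}f(g)$ for $h\in\wt P$. The group $\tG$ acts by left translation.

We use three standard facts (see \cite{He}). A nonzero admissible representation has an irreducible subrepresentation. An irreducible admissible representation has a central character. Finally, quotients of admissible representations are admissible, because Iwasawa algebras of compact $p$-adic Lie groups are noetherian.

\subsection{The Hecke algebra}\label{hecke}
The Hecke ring $\cH=\bbZ[I\backslash\tG/I]$ has a basis $T_w$, $w\in W(1)$. It acts on the $I$-invariants of any representation by $T_wv=\sum_{g\in IwI/I}gv$. Put $q_w=|IwI/I|$. We have $T_wT_{w'}=T_{ww'}$ when the lengths in $W$ add, so $\cH$ is generated by $\Omega$ and the $T_{n_s}$ (compare \cite{Vi16}). For $s\in S$ and an $I$-invariant vector $v$, with $u$ running over $U_{a_s}/U_{a_s+}$, we have
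\begin{align}
T_{n_s}v&=\sum_u un_sv,\label{e1}\\
n_s^{-1}T_{n_s}v&=v+\sum_{u\ne1}u'n_sz(u)v,\label{e2}\\
T_{n_s^{-1}}T_{n_s}&=q_s+T_{n_s}c_s.\label{e3}
\end{align}
Here \eqref{e2} follows from \eqref{e1} and the definition of $z(u)$. Summing \eqref{e2} over $U_{a_s}/U_{a_s+}$ gives \eqref{e3}.

For the rest of this subsection we work in $\cH\otimes\bbC$. Put $\tau_w=q_w^{-1/2}T_w$. These elements are invertible by \eqref{e3}, and $\tau_w^*=\tau_{w^{-1}}$ defines an antilinear anti-involution. Fix a character $\chi$ of $\Omega$, with idempotent $e\in\bbC[\Omega]$. Call a wall $\partial a$ a \emph{mirror} if $\chi(c_a)\ne0$.

The reflection in a mirror fixes $\chi$. Indeed, after conjugating $\chi$ we may assume $a=a_s$; now multiply \eqref{e3} on the right by $e$ and compare the left actions of $\Omega$ on the three terms. It follows that the definition of a mirror does not depend on the sign of $a$. It also follows that the group $W_\chi$ generated by the reflections in the mirrors permutes the mirrors.

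Let $\cD$ be the component of the complement of the mirrors which contains $C_0$, and $S_\chi$ the set of reflections in its walls. Then $(W_\chi,S_\chi)$ is a Coxeter system. The length $\ell_\chi(y)$ is the number of mirrors separating $\cD$ from $y\cD$.

\begin{lemma}\label{product}
Let $w,w'\in W(1)$. Suppose that no mirror separates $w'^{-1}C_0$ from both $C_0$ and $(ww')^{-1}C_0$. Then $\tau_w\tau_{w'}e=\tau_{ww'}e$.
\end{lemma}

\begin{proof}
Following a minimal gallery from $w'^{-1}C_0$ to $(ww')^{-1}C_0$, we reduce to the case $w=n_s^{-1}$. If the lengths add, there is nothing to prove. Otherwise $w'=n_sw''$ with $w''$ shorter than $w'$, and the wall of $w''^{-1}a_s$ separates $w'^{-1}C_0$ from both $C_0$ and $w''^{-1}C_0$. This wall is therefore not a mirror, so $c_s\tau_{w''}e=0$. By \eqref{e3} we get $\tau_{n_s^{-1}}\tau_{n_s}\tau_{w''}e=\tau_{w''}e$.
\end{proof}

Suppose that $w^{-1}C_0\subset\cD$, and that its panel of type $s$ lies in the wall of $t\in S_\chi$. Then $\tilde t=w^{-1}n_sw$ lifts $t$, and two applications of Lemma \ref{product} give
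\begin{equation}\label{intertwine}
\tau_{n_s^{\pm1}}\tau_we=\tau_w\tau_{\tilde t^{\pm1}}e.
\end{equation}

\begin{lemma}\label{theta}
For $t\in S_\chi$ there is a unique self-adjoint element $\theta_t$, equal to a root of unity times $\tau_{\tilde t}e$, which satisfies
$$\theta_t^2=e+(\rho_t^{-1}-\rho_t)\theta_t$$
for some algebraic number $0<\rho_t<1$. The $\theta_t$ satisfy the braid relations of $W_\chi$, and $\rho_t=\rho_{t'}$ when $tt'$ has odd order. For a reduced word $y=t_1\cdots t_m$, the product $\theta_y=\theta_{t_1}\cdots\theta_{t_m}$ is a root of unity times $\tau_{\tilde y}e$, where $\tilde y$ lifts $y$.
\end{lemma}

\begin{proof}
Every $t$ arises from some $w$ and $s$ as above. From \eqref{e3} and \eqref{intertwine}, after cancelling $\tau_w$, we obtain
$$\tau_{\tilde t^{-1}}\tau_{\tilde t}e=e+q_s^{-1/2}\chi(w^{-1}c_sw)\,\tau_{\tilde t}e.$$
The element $\theta=\zeta\tau_{\tilde t}e$, with $\zeta$ a root of unity, is self-adjoint exactly when $\zeta^2=\chi(\tilde t^{-2})$. In that case $\theta^2=e+\kappa\theta$, where $\kappa$ is nonzero and necessarily real. Exactly one of the two choices of $\zeta$ gives $\kappa>0$. This proves the first assertion, and the last follows from Lemma \ref{product}.

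Let $tt'$ have finite order $m$. The two sides of the braid relation then differ by a scalar $\zeta$, so $\theta_tX=\zeta X\theta_{t''}$. Here $X$ is a product of $m-1$ factors and is invertible in $e(\cH\otimes\bbC)e$, while $t''$ is $t$ for even $m$ and $t'$ for odd $m$. Comparing minimal polynomials gives
$$\{\rho_t^{-1},-\rho_t\}=\{\zeta\rho_{t''}^{-1},-\zeta\rho_{t''}\}.$$
Since $|\zeta|=1$, the roots of larger absolute value show that $\zeta=1$ and $\rho_t=\rho_{t''}$.
\end{proof}

\subsection{Special features of the metaplectic setting}
The following is our affine version of the cancellation in \cite{KP}.

\begin{propn}\label{cancel}
Suppose that $\tG$ is not split, and let $\chi$ be a genuine character of $\Omega$. There is an $s\in S$ such that $\chi(c_s)$ reduces to $0$ in $\fpb$.
\end{propn}

\begin{proof}
Suppose not. We first extend $\chi$ to each $\wt K_s$. Let $V$ be the $\fpb$-representation of $\wt K_s$ induced from the character $\chi$ of $\wt K_0$. It has dimension $q_s+1$. Let $v$ be its standard generator, and put $v'=T_{n_s}v$. By \eqref{e3}, $T_{n_s^{-1}}v'$ is a nonzero multiple of $v'$. Hence $\Omega$ acts on $v'$ through $\chi$, and $T_{n_s}v'=\kappa v'$ with $\kappa\ne0$.

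Let $E$ be the endomorphism of $V$ sending $v$ to $v'$. Its image contains $v'=\kappa^{-1}\sum_uun_sv'$, which is a nonzero norm under the $p$-group $I/K_s^+$. So the image contains a free module over this group, and has dimension at least $q_s$. The kernel of $E$ contains $v'-\kappa v\ne0$, and is therefore a line. The action on this line extends $\chi$ to $\wt K_s$. The extension is trivial on pro-$p$ subgroups, and hence on $G_s$.

Over $\bbC$ we now have $\chi(c_s)=q_s-1$ and $\chi(n_s^2)=1$ for all $s$. Thus $\cD=C_0$, and $\theta_s=\tau_{n_s}e$. By Lemma \ref{theta}, the $n_s$ satisfy the Coxeter relations in $W(1)/\ker\chi$. So $\chi$ extends to a character of $\wt\cN$ which is trivial on each $n_s$.

A group with a Tits system is the amalgam of $\wt\cN$ and the $\wt K_s$ along their intersections (\cite{Se}, II.1.7). Our characters therefore glue to a smooth genuine character of $\tG$. Since $G$ is perfect, the kernel of this character is a complement to $\mu$. This contradicts the hypothesis.
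\end{proof}

On the other hand, a suitable character has many mirrors.

\begin{lemma}\label{bounded}
There is a genuine character $\chi$ of $\Omega$ for which $\cD$ is bounded.
\end{lemma}

\begin{proof}
We first find a vertex $x$ of $C_0$ whose reductive quotient $\mathsf G_x$ has two properties: $\mathsf G_x^{\der}$ is simply connected, and $\mathsf G_x(\mathbb F_q)/\mathsf G_x^{\der}(\mathbb F_q)$ is cyclic.

Over the maximal unramified extension of $F$, the group $\bG$ is quasi-split. The cocharacter lattice $Y$ of a maximal split torus has a basis consisting of the sums of absolute simple coroots over Galois orbits. The sum attached to a relative simple root $\alpha$ is $\alpha^\vee$ if $2\alpha$ is not a root, and $(2\alpha)^\vee$ otherwise. Choose a point $\breve x$ at which affine roots with these gradients all vanish. It is a vertex, and its reductive quotient is simply connected (\cite{Ti}, \S3.5). After conjugation, $\breve x$ is a vertex of the Frobenius-stable alcove containing $C_0$.

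The barycentre $x$ of the Frobenius orbit of $\breve x$ is a vertex of $C_0$. Geometrically $\mathsf G_x$ is a Levi subgroup of $\mathsf G_{\breve x}$, so its derived group is simply connected. The coroots of the simple affine roots generate $Y$, and those which do not vanish at $x$ form a single Frobenius orbit. Hence the cocharacter lattice $Y'$ of $\mathsf G_x/\mathsf G_x^{\der}$ is generated by one orbit of the Frobenius $\phi$. The group of rational points of this torus is isomorphic to $Y'/(q\phi-1)Y'$, and so is cyclic.

The abelianization and the Schur multiplier of $\mathsf G_x^{\der}(\mathbb F_q)$ are $p$-groups \cite{St}. This group therefore lifts uniquely to $\wt K_x/K_x^+$. The quotient by the lift is a central extension of a cyclic group by $\mu$, so it is abelian, of order prime to $p$. Thus $\varepsilon$ extends to a character $\chi$ of $\wt K_x$ which is trivial on pro-$p$ subgroups.

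If $x\in\partial a$, then $\chi$ is trivial on $G_a$, so $\chi(c_a)=|U_a/U_{a+}|-1\ne0$. Every wall through $x$ is thus a mirror. The set of mirrors is also stable under the translations in $W$ which fix $\chi$, and these have finite index among all translations. Hence $\cD$ is bounded.
\end{proof}

\section{A criterion for supercuspidality}\label{sec:crit}

\begin{thm}\label{criterion}
Suppose that $\tG$ is not split. Let $\pi$ be an irreducible admissible genuine representation of $\tG$ containing a Hecke eigenvector $v$. Then $\pi$ is supercuspidal.
\end{thm}

\begin{proof}
For each alcove $C\subset\mathscr A$, choose $w\in\wt\cN$ with $wC_0=C$, and put $v_C=wv$. This vector is fixed by $I_C$, and up to a scalar it does not depend on $w$. Since $\tG=U\wt\cN I$, the vectors $uv_C$ with $u\in U$ span $\pi$.

\begin{sublemma}\label{relations}
Let $C,C'$ be adjacent alcoves of $\mathscr A$, and let $a$ be the affine root containing $C$ but not $C'$. There are scalars $\xi$, $\xi'$ and $\gamma(u)$ such that, with $u$ running over $U_a/U_{a+}$,
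\begin{align}
\sum_u uv_{C'}&=\xi v_C,\label{r1}\\
v_C&=\xi'v_{C'}-\sum_{u\ne1}\gamma(u)\,uv_{C'}.\label{r2}
\end{align}
Moreover, there is an $s_0\in S$ such that $\xi=\xi'=\sum_{u\ne1}\gamma(u)=0$ whenever the common panel has type $s_0$.
\end{sublemma}

\begin{proof}[Proof of Sublemma \ref{relations}]
Translating by $\wt\cN$, we may assume $v_C=v$ and $v_{C'}=n_sv$. The relations are then \eqref{e1} and \eqref{e2}. The scalars $\xi$ and $\xi'$ are multiples of the eigenvalue of $T_{n_s}$. Also $\sum\gamma(u)=\chi(c_s)$, where $\chi$ is the character of $\Omega$ on $v$. By Proposition \ref{cancel} we may choose $s_0$ with $\chi(c_{s_0})=0$. Then \eqref{e3} shows that $T_{n_{s_0}}v=0$.
\end{proof}

Suppose now that $\pi=V_1/V_2$, where $V_2\subset V_1\subset\Ind_{\wt P}^{\tG}(\sigma)$, the standard parabolic subgroup $P$ is proper, and $\sigma$ is irreducible and admissible.

Order the $B$-orbits in $G/P$ so that each initial segment has closed union. The subspaces of functions vanishing on these closed sets form a finite decreasing $\wt B$-stable filtration of the induced representation. Consider the first graded piece on which the filtrations induced on $V_1$ and $V_2$ differ. Then $\pi$ maps $\wt B$-equivariantly onto $\operatorname{gr}V_1/\operatorname{gr}V_2\ne0$.

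The corresponding orbit contains a point $x_0$ fixed by $A$. Let $Q=LN$ be its stabilizer, with $L\supset Z$, and transport $\sigma$ to $\wt L$. Let $N^-$ be opposite to $N$, and put $U'=U\cap N^-$. The group $U'$ acts simply transitively on the orbit, and the graded piece is $C_c^\infty(U',\sigma)$.

Choose $g_Q\in\wt A$ whose image is central in $L$ and which contracts $N$. After replacing it by its $n$-th power, $g_Q$ is central in $\wt L$ and acts on $\sigma$ by a scalar.

\begin{sublemma}\label{strata}
Every $\wt B$-stable subspace $V\subset C_c^\infty(U',\sigma)$ equals $C_c^\infty(U',\sigma_V)$, for a subspace $\sigma_V\subset\sigma$ stable under $\wt B\cap\wt Q$.
\end{sublemma}

\begin{proof}[Proof of Sublemma \ref{strata}]
Put $U'_m=g_Q^m(U'\cap I)g_Q^{-m}$ for $m\in\bbZ$. These groups exhaust $U'$ and form a basis of neighbourhoods of $1$. Since $g_Q$ acts on $\sigma$ by a scalar, the space $\sigma_V=\{y:1_{U'_m}\otimes y\in V\}$ does not depend on $m$. Translating by $U'$ gives $C_c^\infty(U',\sigma_V)\subset V$.

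Suppose that $V$ has nonzero image in $C_c^\infty(U',\sigma/\sigma_V)$. A nonzero element of the image is supported in some $U'_m$. The representation of the pro-$p$ group $U'_m$ which it generates contains a nonzero invariant vector, necessarily of the form $1_{U'_m}\otimes\bar y$. A lift $y$ of $\bar y$ then lies in $\sigma_V$, which is absurd. Finally, $\sigma_V$ is the image of $V$ under evaluation at $1$, so it is stable under $\wt B\cap\wt Q$.
\end{proof}

We thus obtain a nonzero $\wt B$-equivariant map $\Phi:\pi\to C_c^\infty(U',\sigma')$, where $\sigma'$ is a subquotient of $\sigma|_{\wt B\cap\wt Q}$. Regard supports as subsets of the orbit $Bx_0$; they then transform equivariantly under $\wt B$. Put $\lambda(y)=\Phi(y)(1)$ for $y\in\pi$. The map $\lambda$ is invariant under $U\cap N$.

\begin{sublemma}\label{support}
For every alcove $C\subset\mathscr A$, the function $\Phi(v_C)$ is supported in $U'\cap I_C$.
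\end{sublemma}

\begin{proof}[Proof of Sublemma \ref{support}]
Choose $g_B\in\wt A$ contracting $U$. Along a minimal gallery from $C$ to $g_B^mC$, with $m>0$, the group $U_a$ which fixes one alcove but not the next is contained in $U\cap I_C$. Repeated use of \eqref{r2} shows that $v_C$ is a linear combination of $(U\cap I_C)$-translates of $g_B^mv_C$.

The support of $\Phi(v_C)$ is compact. For large $m$, its translate by $g_B^m$ therefore lies in the open set $(U\cap I_C)x_0$. Hence the support itself lies in this set, which equals $(U'\cap I_C)x_0$.
\end{proof}

We now fix $C$ and show that $\lambda(v_C)=0$. Take a minimal gallery from $C$ to $g_Q^mC$, with $m>0$. Let $D,D'$ be consecutive alcoves in it, and let $a$ be the affine root containing $D$ but not $D'$. Then $U_a\subset N$ and $U_{-a}\subset N^-$. One of these two groups is contained in $U$.
\begin{itemize}
\item If $U_a\subset U$, then $\lambda$ is invariant under $U_a$. Relation \eqref{r2} for the pair $(D,D')$ gives
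$$\lambda(v_D)=\Bigl(\xi'-\sum_{u\ne1}\gamma(u)\Bigr)\lambda(v_{D'}).$$
\item If $U_{-a}\subset U$, then $U_{-a}\subset U'$. By Sublemma \ref{support}, $\lambda(uv_D)=0$ for $u\in U_{-a}\smallsetminus I_D$. Relation \eqref{r1} for the pair $(D',D)$ gives
$$\lambda(v_D)=\xi\,\lambda(v_{D'}).$$
\end{itemize}
In both cases $\lambda(v_D)$ is a multiple of $\lambda(v_{D'})$, and the multiplier is zero when the panel has type $s_0$. The group generated by $S\smallsetminus\{s_0\}$ is finite, and $g_Q$ acts on $\mathscr A$ by a nonzero translation because $Q\ne G$. For large $m$ the gallery must therefore cross a panel of type $s_0$. So $\lambda(v_C)=0$.

The function $\Phi(v_C)$ is invariant under $U'\cap I_C$ and supported in this group. It vanishes at $1$, so it is zero. As the vectors $uv_C$ span $\pi$, we get $\Phi=0$, a contradiction.
\end{proof}

\section{Existence}

\subsection{Setup}
Fix a character $\chi$ as in Lemma \ref{bounded}, and keep the notation of \S\ref{hecke}. The algebra $\cH$ acts on functions on $\tG/I$ by
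$$(T_wf)(g)=\sum_{h\in IwI/I}f(gh).$$
These operators commute with left translation and are bounded on $\ell^2(\tG/I)$. Consider the following finite system of equations, whose coefficients are algebraic:
\begin{equation}\label{system}
ef=f,\qquad\theta_tf=-\rho_tf\quad(t\in S_\chi).
\end{equation}

\begin{lemma}\label{l2}
The system \eqref{system} has a nonzero solution in $\ell^2(\tG/I)$.
\end{lemma}

\begin{proof}
For a reduced word $y=t_1\cdots t_m$ put $\rho_y=\rho_{t_1}\cdots\rho_{t_m}$, and put $\theta_1=e$. By Lemma \ref{theta}, both $\rho_y$ and $\theta_y$ depend only on $y$. Since $T_w1_I=1_{Iw^{-1}I}$, the functions $\tau_w1_I$ are orthonormal. So the functions $\theta_y1_I$ are orthogonal, with a common nonzero norm.

The group $W_\chi\subset W$ has polynomial growth and each $\rho_t<1$. Hence
$$f=\sum_{y\in W_\chi}(-1)^{\ell_\chi(y)}\rho_y\,\theta_y1_I$$
converges to a nonzero element of $\ell^2(\tG/I)$ with $ef=f$. Given $t$, group the terms in pairs $y,ty$ with $\ell_\chi(ty)>\ell_\chi(y)$. The quadratic relation gives
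$$\theta_t(\theta_y-\rho_t\theta_{ty})=-\rho_t(\theta_y-\rho_t\theta_{ty}),$$
so $\theta_tf=-\rho_tf$.
\end{proof}

We will use L\"uck's approximation theorem \cite{Lu}, in the version with algebraic coefficients \cite{DLMSY}. Let $\Gamma$ be a group with a decreasing chain $(\Gamma_i)$ of normal subgroups of finite index whose intersection is trivial. Let $\Delta$ be a finite matrix over $\overline{\bbQ}[\Gamma]$, and $\Delta_i$ the operator it induces on tuples of functions on $\Gamma/\Gamma_i$. The theorem states that $\dim\ker\Delta_i/[\Gamma:\Gamma_i]$ converges to the von Neumann dimension of the kernel of $\Delta$ on tuples in $\ell^2(\Gamma)$. This limit is positive if that kernel is nonzero.

\subsection{Main results}

\begin{propn}\label{eigen}
Let $\Gamma\subset\tG$ be a lift of a torsion-free cocompact lattice in $G$, and let $(\Gamma_i)$ be a chain as above. There is a $\delta>0$ such that, for all large $i$, the genuine Hecke eigenvectors in $C^\infty(\Gamma_i\backslash\tG,\fpb)$ span a space of dimension at least $\delta[\Gamma:\Gamma_i]$.
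\end{propn}

\begin{proof}
The group $\Gamma$ acts freely on $\tG/I$ with finitely many orbits. So \eqref{system} is the equation $\Delta f=0$ for a finite matrix $\Delta$ over $\overline{\bbQ}[\Gamma]$. Let $d_i$ be the dimension of its space of solutions on the finite set $\Gamma_i\backslash\tG/I$. By Lemma \ref{l2} and the approximation theorem, $d_i/[\Gamma:\Gamma_i]$ has a positive limit.

Choose a finite extension $E/\bbQ_p$, with uniformizer $\varpi_E$, which contains the coefficients of \eqref{system}, the values of $\chi$, and $q^{1/2}$. The set
$$\cW=\{w\in W(1):w^{-1}C_0\subset\cD\}$$
is finite because $\cD$ is bounded, and it contains $1$. Let $\Lambda$ be the set of $E$-valued solutions $f$ on $\Gamma_i\backslash\tG/I$ such that $\tau_wf$ is integral for every $w\in\cW$. It is a lattice of rank $d_i$. Reduction mod $\varpi_E$ gives an injection
$$\Lambda/\varpi_E\Lambda\longrightarrow\bigoplus_{w\in\cW}C^\infty(\Gamma_i\backslash\tG,\fpb)^I,\qquad f\longmapsto\bigl(\overline{\tau_wf}\bigr)_w.$$

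We claim that each nonzero $\overline{\tau_wf}$ is a genuine Hecke eigenvector. The group $\Omega$ acts on it through a conjugate of $\chi$. Let $s\in S$, and consider the panel of type $s$ of $w^{-1}C_0$.

If this panel does not lie in a mirror, then $n_sw\in\cW$. Lemma \ref{product} gives
$$T_{n_s}\tau_wf=q_s^{1/2}\,\tau_{n_sw}f\equiv0\pmod{\varpi_E}.$$
If it lies in a mirror, that mirror is the wall of some $t\in S_\chi$. Then \eqref{intertwine} and \eqref{system} show that $T_{n_s}\tau_wf$ is a scalar multiple of $\tau_wf$. The scalar is integral, because $T_{n_s}$ preserves integral functions and $\overline{\tau_wf}\ne0$.

This proves the claim. The genuine eigenvectors therefore span a space of dimension at least $d_i/|\cW|$.
\end{proof}

\begin{propn}\label{simple}
Suppose that $\tG$ is not split, but splits over a torsion-free cocompact lattice. Then $\tG$ has an irreducible admissible genuine supercuspidal representation.
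\end{propn}

\begin{proof}
The lattice is finitely generated and linear, hence residually finite. Proposition \ref{eigen} gives a genuine Hecke eigenvector $v$ in some $C^\infty(\Gamma_i\backslash\tG,\fpb)$. This representation is admissible, since $\Gamma_i\backslash\tG$ is compact. The subrepresentation generated by $v$ is genuine and has an irreducible quotient $\pi$. Then $\pi$ is admissible, and the image of $v$ in $\pi$ is a Hecke eigenvector. Theorem \ref{criterion} applies.
\end{proof}

We now drop the standing assumptions on $\bG$.

\begin{thm}\label{main}
Let $\bG$ be a connected reductive $F$-group with simply connected derived group, and $\tG$ a cover of $G$. Suppose that the class of $\tG$ has order at most $2$ on each almost simple factor of $\bG^{\der}$ of $F$-rank at least $2$. Then $\tG$ has an irreducible admissible genuine supercuspidal representation over $\fpb$.
\end{thm}

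\begin{proof}
Write $G^{\der}=G_0\times G_1\times\cdots\times G_m$, where $G_0$ is compact and each $G_j$ with $j\geq1$ is almost simple and isotropic. Such a $G_j$ is the group of points of an absolutely almost simple group over a finite extension of $F$. It is perfect, so $\wt G_j$ commutes with the preimage $\wt H_j$ of its centralizer in $G$.

For $j\geq1$, the group $\wt G_j$ has an irreducible admissible genuine supercuspidal representation $\pi_j$. If the cover splits over $G_j$, this is Theorem A of \cite{HKV}, which asserts existence for every connected reductive group over a $p$-adic field. Otherwise it follows from Lemma \ref{lattice} and Proposition \ref{simple}. Let $\pi_0$ be any irreducible genuine representation of the compact group $\wt G_0$. Then $\pi_0\otimes\cdots\otimes\pi_m$ is an irreducible admissible genuine representation of $\wt{G^{\der}}$.

Let $\wt H$ be the preimage of the group of $n$-th powers in the centre of $G$. It is central in $\tG$ and meets $\wt{G^{\der}}$ in a finite group. The product $\wt H\,\wt{G^{\der}}$ is open, normal and of finite index in $\tG$. Extend the tensor product to this subgroup by a smooth character of $\wt H$, induce to $\tG$, and take an irreducible subrepresentation $\pi$. It is admissible and genuine. For $j\geq1$, its restriction to $\wt G_j$ is a direct sum of conjugates of $\pi_j$, all of which are supercuspidal.

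Suppose that $\pi$ is a subquotient of $\Ind_{\wt P}^{\tG}(\sigma)$, where $P=MN$ is proper and $\sigma$ is irreducible and admissible. Choose $j$ such that $P_j=P\cap G_j$ is proper in $G_j$, and put $M_j=M\cap G_j$. If $J$ is an open pro-$p$ subgroup of $\wt M\cap\wt H_j$, then $\sigma^J$ is a nonzero admissible representation of $\wt M_j$. It contains an irreducible subrepresentation, whose $\wt M$-translates span $\sigma$. Hence $\sigma|_{\wt M_j}$ is a direct sum of irreducible admissible representations.

We have $G/P=G_j/P_j\times X$, where $X$ is the product of the flag varieties of the other factors. A continuous section $X\to\wt H_j$ gives an isomorphism
$$\Ind_{\wt P}^{\tG}(\sigma)\big|_{\wt G_j}\cong C^\infty(X,\fpb)\otimes\Ind_{\wt P_j}^{\wt G_j}\bigl(\sigma|_{\wt M_j}\bigr),$$
with $\wt G_j$ acting on the second factor. The right side is a direct sum of parabolic inductions of irreducible admissible representations. A conjugate of $\pi_j$ is then a subquotient of one summand, which is impossible.
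\end{proof}

\subsection{Corollaries}
Levi subgroups of a group with simply connected derived group have the same property. We obtain the following.

\begin{cor}\label{levi}
Let $p$ be odd, let $\bG^{\der}$ be simply connected, and let $\tG$ be any twofold cover of $G$. Then the preimage of every Levi subgroup of $G$ has an irreducible admissible genuine supercuspidal representation.
\end{cor}

In particular, no standard parabolic subgroup is absent from the classification of Kozio\l--Peskin.

\begin{cor}
Let $p$ be odd and $r\geq1$. The group $\wt{\mathrm{Sp}}_{2r}(F)$ has genuine supersingular representations in the sense of \cite{KP}. Every standard parabolic subgroup $P$ occurs as the first entry of a supersingular triple $(\wt P^-,\sigma,\wt Q^-)$ in Theorem 4.13 of that paper.
\end{cor}

\begin{proof}
By \cite{KP}, Corollary 4.15, supersingularity and supercuspidality are equivalent for the standard Levi subgroups of $\wt{\mathrm{Sp}}_{2r}(F)$. Take $\sigma$ from Corollary \ref{levi}, and $Q=P$.
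\end{proof}

\begin{remark}\label{limits}
Theorem \ref{criterion} and Lemma \ref{l2} hold for covers of every degree. The restriction on the class of the cover enters only through Lemma \ref{lattice}. In rank at least $2$, the computation of the metaplectic kernel \cite{PR} and the congruence subgroup conjecture suggest that a class of order at least $3$ does not split over any cocompact lattice. We therefore expect that another source of admissible representations will be needed in that case.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AHHV} N. Abe, G. Henniart, F. Herzig, M.-F. Vign\'eras, \emph{A classification of irreducible admissible mod $p$ representations of $p$-adic reductive groups}, J. Amer. Math. Soc. 30 (2017).
\bibitem{Q} N. Abe, G. Henniart, F. Herzig, M.-F. Vign\'eras, \emph{Questions on mod $p$ representations of reductive $p$-adic groups}, arXiv:1703.02063.
\bibitem{BL} L. Barthel, R. Livn\'e, \emph{Irreducible modular representations of $\mathrm{GL}_2$ of a local field}, Duke Math. J. 75 (1994).
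\bibitem{Bo} A. Borel, \emph{Admissible representations of a semi-simple group over a local field with vectors fixed under an Iwahori subgroup}, Invent. Math. 35 (1976).
\bibitem{BH} A. Borel, G. Harder, \emph{Existence of discrete cocompact subgroups of reductive groups over local fields}, J. Reine Angew. Math. 298 (1978).
\bibitem{Br} C. Breuil, \emph{Sur quelques repr\'esentations modulaires et $p$-adiques de $\mathrm{GL}_2(\bbQ_p)$. I}, Compositio Math. 138 (2003).
\bibitem{BD} J.-L. Brylinski, P. Deligne, \emph{Central extensions of reductive groups by $K_2$}, Publ. Math. IH\'ES 94 (2001).
\bibitem{De} P. Deligne, \emph{Extensions centrales de groupes alg\'ebriques simplement connexes et cohomologie galoisienne}, Publ. Math. IH\'ES 84 (1996).
\bibitem{DLMSY} J. Dodziuk, P. Linnell, V. Mathai, T. Schick, S. Yates, \emph{Approximating $L^2$-invariants and the Atiyah conjecture}, Comm. Pure Appl. Math. 56 (2003).
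\bibitem{GGK} F. Gao, N. Gurevich, E. Karasiewicz, \emph{Genuine pro-$p$ Iwahori--Hecke algebras, Gelfand--Graev representations, and some applications}, arXiv:2204.13053.
\bibitem{He} G. Henniart, \emph{Sur les repr\'esentations modulo $p$ de groupes r\'eductifs $p$-adiques}, Contemp. Math. 489 (2009).
\bibitem{Her} F. Herzig, \emph{The classification of irreducible admissible mod $p$ representations of a $p$-adic $\mathrm{GL}_n$}, Invent. Math. 186 (2011).
\bibitem{HKV} F. Herzig, K. Kozio\l, M.-F. Vign\'eras, \emph{On the existence of admissible supersingular representations of $p$-adic reductive groups}, Forum Math. Sigma 8 (2020); arXiv:1905.00053.
\bibitem{HL} R. Howlett, G. Lehrer, \emph{Induced cuspidal representations and generalised Hecke rings}, Invent. Math. 58 (1980).
\bibitem{KP} K. Kozio\l, L. Peskin, \emph{Irreducible admissible mod-$p$ representations of metaplectic groups}, arXiv:1603.04692.
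\bibitem{Lu} W. L\"uck, \emph{Approximating $L^2$-invariants by their finite-dimensional analogues}, Geom. Funct. Anal. 4 (1994).
\bibitem{Mo} L. Morris, \emph{Tamely ramified intertwining algebras}, Invent. Math. 114 (1993).
\bibitem{Pa04} V. Pa\v{s}k\={u}nas, \emph{Coefficient systems and supersingular representations of $\mathrm{GL}_2(F)$}, M\'em. Soc. Math. Fr. 99 (2004).
\bibitem{Pa07} V. Pa\v{s}k\={u}nas, \emph{On the restriction of representations of $\mathrm{GL}_2(F)$ to a Borel subgroup}, Compos. Math. 143 (2007).
\bibitem{Pe} L. Peskin, \emph{A classification of the irreducible admissible genuine mod $p$ representations of the metaplectic cover of $p$-adic $\mathrm{SL}(2)$}, arXiv:1412.0741.
\bibitem{Pr} G. Prasad, \emph{Deligne's topological central extension is universal}, Adv. Math. 181 (2004).
\bibitem{PR} G. Prasad, A. Rapinchuk, \emph{Computation of the metaplectic kernel}, Publ. Math. IH\'ES 84 (1996).
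\bibitem{Sa} G. Savin, \emph{On unramified representations of covering groups}, J. Reine Angew. Math. 566 (2004).
\bibitem{Se} J.-P. Serre, \emph{Trees}, Springer, 1980.
\bibitem{St} R. Steinberg, \emph{Generators, relations and coverings of algebraic groups, II}, J. Algebra 71 (1981).
\bibitem{Ti} J. Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. 33, Part 1 (1979).
\bibitem{Vi08} M.-F. Vign\'eras, \emph{S\'erie principale modulo $p$ de groupes r\'eductifs $p$-adiques}, Geom. Funct. Anal. 17 (2008).
\bibitem{Vi16} M.-F. Vign\'eras, \emph{The pro-$p$-Iwahori Hecke algebra of a reductive $p$-adic group I}, Compos. Math. 152 (2016).
\bibitem{Vi17} M.-F. Vign\'eras, \emph{The pro-$p$-Iwahori Hecke algebra of a reductive $p$-adic group III}, J. Inst. Math. Jussieu 16 (2017).
\bibitem{Wi} R. Witthaus, \emph{The mod-$p$ representation theory of the metaplectic cover of $\mathrm{GL}_2(\bbQ_p)$}, arXiv:2208.12478.
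\end{thebibliography}

\end{document}
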